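\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Eigenvalue Gaps for Finitely Generated Groups]{Eigenvalue Characterizations of Anosov Representations of Finitely Generated Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassel and Potrie proved that a representation of a word hyperbolic group with a uniform gap in eigenvalues is Anosov, and left open the case of other finitely generated groups. We settle this case. A gap proportional to the stable length suffices for every semisimple linear group, and a gap proportional to the conjugacy length suffices for every residually finite group. Hyperbolicity and discreteness are conclusions rather than hypotheses. The same argument applies to actions on Gromov hyperbolic spaces with a WPD element, and characterizes convex cocompact subgroups of mapping class groups by their translation lengths.
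\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. The \textit{conjugacy length} and the \textit{stable length} of $g\in\Gamma$ are
$$
|g|_{\mathrm{c}}=\min_{u\in\Gamma}|u^{-1}gu|,\qquad |g|_\infty=\lim_{n\to\infty}\frac{|g^n|}{n}.
$$
For a matrix in $\GL_d(\R)$, write $\mu_1\ge\dots\ge\mu_d$ for the logarithms of its singular values and $\lambda_1\ge\dots\ge\lambda_d$ for the logarithms of the moduli of its eigenvalues. Fix $1\le i<d$. A representation $\rho:\Gamma\to\GL_d(\R)$ is \textit{$P_i$-Anosov}, has a \textit{strong $i$-gap}, or has a \textit{weak $i$-gap}, if there are $c,c'>0$ such that for all $g\in\Gamma$ we have, respectively,
\begin{align*}
(\mu_i-\mu_{i+1})(\rho(g))&\ge c|g|-c',\\
(\lambda_i-\lambda_{i+1})(\rho(g))&\ge c|g|_{\mathrm c}-c',\\
(\lambda_i-\lambda_{i+1})(\rho(g))&\ge c|g|_\infty .
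\end{align*}
Each condition implies the next; see Section~\ref{sec:prelim}.

Anosov representations were introduced by Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12} as a higher rank version of convex cocompactness. The description above is a theorem of Kapovich--Leeb--Porti \cite{KLP18}, reproved by Bochi--Potrie--Sambarino \cite{BPS19}. It applies to every finitely generated group, and the word hyperbolicity of $\Gamma$ is part of its conclusion.

It was asked in \cite{BPS19} whether eigenvalues can replace singular values. For hyperbolic $\Gamma$, this was known in the presence of suitable boundary maps \cite{GGKW17}, and Kassel and Potrie \cite{KP22} proved it without them. Their argument relies on a form of the property U of \cite{DGLM11}, which bounds $|g|$ by the stable lengths of finitely many related elements. They left open what happens for groups not known to have this property; see \cite[Section 4, in particular Question 4.9]{KP22}. Tsouvkas \cite{Tso} later obtained the conclusion under other additional hypotheses, for example when $\Gamma$ has an uncountable Floyd boundary.

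In this paper we answer the question for all finitely generated groups.

Call a sequence $\{g_n\}$ in $\Gamma$ \textit{$i$-slow} for $\rho$ if $|g_n|_\infty>0$ and
$$
\frac{(\lambda_i-\lambda_{i+1})(\rho(g_n))}{|g_n|_\infty}\longrightarrow 0 .
$$
Thus $\rho$ has a weak $i$-gap exactly when it has no $i$-slow sequence. A representation is \textit{semisimple} if it is a direct sum of irreducible ones.

\begin{theorem}\label{thm:weak}
Let $\Gamma$ be a finitely generated group and let $\rho:\Gamma\to\GL_d(\R)$ be a semisimple representation with finite kernel. Then $\rho$ fails to be $P_i$-Anosov if and only if it has an $i$-slow sequence.
\end{theorem}

This covers every finitely generated Zariski dense subgroup of $\mathrm{SL}_d(\R)$, discrete or not.

The model for Theorem~\ref{thm:weak} is Bonahon's theorem on escaping closed geodesics \cite{Bon86}, which C.~Yang and W.~Yang \cite{YY26} extended to proper actions on proper Gromov hyperbolic spaces. In real hyperbolic space, an element whose axis stays at distance $R$ from an orbit has translation length $O(e^{-R}|g|_\infty)$, so escaping sequences are slow. Our strategy resembles that of \cite{YY26}: close up a non-periodic configuration by a product of just two elements, apply the hypothesis on closed geodesics to that product, and carry the information back by a thinness estimate. No Margulis lemma is involved, which matters here because $\rho(\Gamma)$ is not known to be discrete.

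For linear groups, the closing step goes back to Abels--Margulis--Soifer \cite{AMS95} and Benoist \cite{Ben97}, and it is also used in \cite{KP22}. Our thinness estimate sums small angles along a path, as in \cite{Flo80,GGKW17,Tso}. The difficulty is that it gives closeness in the symmetric space and not in the word metric, whose distortion is unknown. We overcome this by averaging over the powers of the closed-up element (Proposition~\ref{prop:main}). This yields a recursion
$$
\Delta(L)\le KL+2\Delta(L/4)
$$
for the distortion function $\Delta$, which forces $\Delta$ to be linear.

Our second characterization is deduced from the first and needs no semisimplicity.

\begin{theorem}\label{thm:strong}
Let $\Gamma$ be a finitely generated residually finite group, for instance a finitely generated linear group. Then a representation $\rho:\Gamma\to\GL_d(\R)$ is $P_i$-Anosov if and only if it has a strong $i$-gap.
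\end{theorem}

Let $\rho^{ss}$ denote the semisimplification of $\rho$. The two theorems show that an infinite kernel is the only obstruction in general.

\begin{corollary}\label{cor:general}
Let $\rho:\Gamma\to\GL_d(\R)$ be any representation of a finitely generated group.
\begin{enumerate}
\item If $\rho$ has a weak $i$-gap, then $\rho^{ss}(\Gamma)$ is a $P_i$-Anosov subgroup, and $\rho$ is $P_i$-Anosov if and only if $\ker\rho^{ss}$ is finite.
\item If $\rho$ has a strong $i$-gap, then $\rho(\Gamma)$ is a $P_i$-Anosov subgroup, and $\rho$ is $P_i$-Anosov if and only if $\ker\rho$ is finite.
\end{enumerate}
\end{corollary}

Both kernels can be infinite, the first one even when $\rho$ is discrete and faithful; see Remark~\ref{rem:examples}.

Proposition~\ref{prop:main} does not involve matrices, and it also applies to non-proper actions on hyperbolic spaces. For an isometry $g$ of a space $X$ with basepoint $o$, put $\tau(g)=\lim_n d_X(o,g^no)/n$.

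\begin{theorem}\label{thm:wpd}
Let a finitely generated group $\Gamma$ act by isometries on a geodesic Gromov hyperbolic space $X$ with a loxodromic WPD element. Then the orbit map is a quasi-isometric embedding if and only if there is $c>0$ such that $\tau(g)\ge c|g|_\infty$ for all $g\in\Gamma$.
\end{theorem}

\begin{corollary}\label{cor:mcg}
Let $\Sigma$ be a closed orientable surface of genus at least $2$. A finitely generated subgroup $\Gamma<\mathrm{Mod}(\Sigma)$ is convex cocompact if and only if there is $c>0$ such that every $g\in\Gamma$ satisfies $\tau(g)\ge c|g|_\infty$ on the curve graph.
\end{corollary}

Farb and Mosher \cite{FM02} raised the question of whether finitely generated purely pseudo-Anosov subgroups are convex cocompact. Corollary~\ref{cor:mcg} does not answer it, but shows that the uniform version of their hypothesis suffices.

Our method needs a gap between two consecutive eigenvalues, and we do not know whether this is essential.

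\begin{question}
Let $\Gamma<\mathrm{SL}_d(\R)$ be finitely generated and Zariski dense, and suppose that $(\lambda_1-\lambda_d)(g)\ge c|g|_\infty$ for some $c>0$ and all $g\in\Gamma$. Is $\Gamma$ quasi-isometrically embedded?
\end{question}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the linear algebra and hyperbolic geometry that we need, including the closing lemma for linear groups (Lemma~\ref{lem:closing}). Section~\ref{sec:slow} proves the main proposition and deduces Theorems~\ref{thm:weak} and~\ref{thm:strong}. Section~\ref{sec:wpd} proves Theorem~\ref{thm:wpd}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Anosov representations and linear groups}
We quote three results.

\begin{theorem}[\cite{KLP18}, {\cite[Theorem 3.2]{BPS19}}]\label{thm:klp}
A finitely generated group with a $P_i$-Anosov representation is word hyperbolic.
\end{theorem}

\begin{theorem}[{\cite[Proposition 1.2]{KP22}}]\label{thm:kp}
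A representation of a word hyperbolic group with a weak $i$-gap is $P_i$-Anosov.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.1]{BG07}}]\label{lem:bg}
Let $I$ be an infinite subset of a finitely generated integral domain $\mathcal R$. Then there is an embedding of $\mathcal R$ into a local field under which $I$ is unbounded.
\end{lemma}

Since $\lambda_j(g)=\lim_n\mu_j(g^n)/n$, a $P_i$-Anosov representation has a weak $i$-gap. It also has a strong $i$-gap, by Theorem~\ref{thm:klp} and the fact that $|g|_{\mathrm c}-|g|_\infty$ is bounded on a hyperbolic group \cite[Chapter 10]{CDP90}. A strong gap implies a weak one: use $|g|_\infty\le|g|_{\mathrm c}$ and pass to powers to remove $c'$.

We also use Chevalley's theorem \cite{Che55} that, in characteristic zero, tensor products of finite-dimensional semisimple representations of a group are semisimple. The same then holds for exterior powers.

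\subsection{Singular directions}
For $g\in\GL_d(\R)$ with $d\ge2$, put $\sigma_j(g)=e^{\mu_j(g)}$ and
\begin{equation}\label{eq:r}
\alpha(g)=(\mu_1-\mu_2)(g),\qquad r(g)=(\mu_1-\mu_d)(g)=\log\bigl(\|g\|\,\|g^{-1}\|\bigr).
\end{equation}
The function $r$ is symmetric and subadditive, and $r(g^k)\ge k(\lambda_1-\lambda_d)(g)$ for $k\ge1$. Recall also that
\begin{equation}\label{eq:perturb}
\sigma_j(g)\sigma_d(u)\le\sigma_j(gu)\le\sigma_j(g)\sigma_1(u).
\end{equation}

We equip projective space with the metric $d_{\mathbb P}$ given by the sine of the angle. For each $g$, choose a unit vector $w$ with $\|gw\|=\sigma_1(g)$, and let $U(g)$ be the line $[gw]$.

\begin{lemma}[cf. {\cite[Appendix A]{BPS19}}]\label{lem:angle}
For $g,u\in\GL_d(\R)$ and $v\ne0$,
$$
d_{\mathbb P}([gv],U(g))\le\frac{\sigma_2(g)\|v\|}{\|gv\|},\qquad d_{\mathbb P}(U(gu),U(g))\le e^{r(u)-\alpha(g)}.
$$
\end{lemma}

\begin{proof}
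By the singular value decomposition, the component of $gv$ orthogonal to $U(g)$ has norm at most $\sigma_2(g)\|v\|$. This is the first inequality. For the second, take $v=uw$, where $w$ is the unit vector defining $U(gu)$. Then $\|v\|\le\sigma_1(u)$ and $\|gv\|=\sigma_1(gu)\ge\sigma_1(g)\sigma_d(u)$.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $C\ge0$ and $h\in\GL_d(\R)$. Suppose that $|\lambda_j(h)-\mu_j(h)|\le C$ for all $j$, and that $\alpha(h),\alpha(h^{-1})\ge3C+\log8$. Then
$$
d_{\mathbb P}(U(h^{-k}),U(h^l))\ge e^{-C}/4\qquad\text{for all }k,l\ge1.
$$
\end{lemma}

\begin{proof}
Write $\lambda_j=\lambda_j(h)$ and $\mu_j=\mu_j(h)$. Both $\lambda_1-\lambda_2$ and $\lambda_{d-1}-\lambda_d$ are at least $\log8$. So $h$ has real unit eigenvectors $v_+,v_-$ whose eigenvalues have moduli $e^{\lambda_1},e^{\lambda_d}$.

Write $v_+=tv_-+w$ with $w\perp v_-$. Then $e^{\lambda_1}=\|hv_+\|\le e^{\lambda_d}+e^{\mu_1}\|w\|$, and therefore
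$$
d_{\mathbb P}([v_+],[v_-])=\|w\|\ge\tfrac12e^{\lambda_1-\mu_1}\ge e^{-C}/2 .
$$
Next, $\sigma_2(h^l)=\|\wedge^2h^l\|/\|h^l\|\le e^{l(\mu_1+\mu_2-\lambda_1)}$. Hence Lemma~\ref{lem:angle} gives
$$
d_{\mathbb P}([v_+],U(h^l))\le e^{l(\mu_1+\mu_2-2\lambda_1)}\le e^{l(2C-\alpha(h))}\le e^{-C}/8 .
$$
The hypotheses are symmetric in $h$ and $h^{-1}$, so also $d_{\mathbb P}([v_-],U(h^{-k}))\le e^{-C}/8$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Closing up in a linear group}
Part (2) of the next lemma is due to Benoist and rests on \cite{AMS95}; see \cite{Ben97} and \cite[Theorem 4.12]{GGKW17}. We derive it from the classical trace form argument, which also gives part (1).

\begin{lemma}\label{lem:closing}
Let $\Gamma<\GL_d(\R)$ act semisimply on $\R^d$. Then there are a finite set $F\subset\Gamma$ and $C_0\ge0$ such that:
\begin{enumerate}
\item every $g\in\Gamma$ is determined by the numbers $\tr(gf)$, $f\in F$;
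\item for every $g\in\Gamma$ there is $f\in F$ such that, for all $j$,
$$
|\lambda_j(gf)-\mu_j(gf)|\le C_0\quad\text{and}\quad|\lambda_j(gf)-\mu_j(g)|\le C_0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a finite-dimensional semisimple real representation of $\Gamma$. The linear span $\mathcal A$ of $\pi(\Gamma)$ is a semisimple algebra. The kernel of the form $(x,y)\mapsto\tr(xy)$ on $\mathcal A$ is an ideal. Its elements satisfy $\tr(x^k)=0$ for all $k\ge1$, so they are nilpotent, and the kernel is zero. Choose a finite set $F_\pi\subset\Gamma$ whose image spans $\mathcal A$. Then
$$
x\longmapsto\max_{f\in F_\pi}|\tr(x\pi(f))|
$$
is a norm on $\mathcal A$. Taking $\pi$ to be the inclusion gives (1).

Now take $\pi=\bigotimes_{k=1}^d\wedge^k$. The logarithms of the norm and of the spectral radius of $\pi(g)$ are $\sum_k\sum_{j\le k}\mu_j(g)$ and $\sum_k\sum_{j\le k}\lambda_j(g)$. All norms on $\mathcal A$ are equivalent, and a trace is bounded by the dimension times the spectral radius. Together with \eqref{eq:perturb}, this gives a constant $C$ such that every $g$ admits $f\in F_\pi$ with
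$$
\sum_{k=1}^dD_k\le C,\qquad\text{where }D_k=\sum_{j\le k}(\mu_j-\lambda_j)(gf).
$$
Each $D_k$ is non-negative, since the norm of $\wedge^k(gf)$ dominates its spectral radius. With $D_0=0$, we get $|(\mu_j-\lambda_j)(gf)|=|D_j-D_{j-1}|\le C$. The second inequality in (2) follows from \eqref{eq:perturb} after enlarging the constant. Let $F$ be the union of the two finite sets.
\end{proof}

\subsection{Gromov hyperbolic geometry}
This subsection is used only in Section~\ref{sec:wpd}. Let $X$ be a geodesic space with basepoint $o$, whose Gromov products satisfy
\begin{equation}\label{eq:four}
\langle x,z\rangle_w\ge\min\{\langle x,y\rangle_w,\langle y,z\rangle_w\}-\delta .
\end{equation}
For small $a\in(0,1]$, there is a symmetric function $d_a$ on $X\times X$ which satisfies the triangle inequality and
\begin{equation}\label{eq:visualX}
\tfrac12e^{-a\langle x,y\rangle_o}\le d_a(x,y)\le e^{-a\langle x,y\rangle_o}
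\end{equation}
for all $x,y\in X$; see \cite[Proposition 5.16]{Vai05}. The following local-to-global statement is standard.

\begin{lemma}\label{lem:chain}
Let $(y_t)_{t\in\Z}$ satisfy $\langle y_{t-1},y_{t+1}\rangle_{y_t}\le D$ and $d_X(y_t,y_{t+1})>2D+3\delta$ for all $t$. Then $\langle y_p,y_q\rangle_{y_t}\le D+2\delta$ whenever $p<t<q$.
\end{lemma}

\begin{proof}
We claim that $\langle y_p,y_{t-1}\rangle_{y_t}>D+2\delta$ and $\langle y_p,y_{t+1}\rangle_{y_t}\le D+\delta$ for $t>p$. The first inequality is clear for $t=p+1$. It implies the second by \eqref{eq:four}. The second implies the first for $t+1$, because $\langle y_p,y_t\rangle_{y_{t+1}}=d_X(y_t,y_{t+1})-\langle y_p,y_{t+1}\rangle_{y_t}$. This proves the claim.

By symmetry, $\langle y_{t-1},y_q\rangle_{y_t}\le D+\delta$. Now apply \eqref{eq:four} to $y_{t-1},y_p,y_q$ at $y_t$.
\end{proof}

Let $\Gamma$ act on $X$ by isometries. An element $f$ is \textit{loxodromic} if $\tau(f)>0$. It is \textit{WPD} if, for every $E>0$, there is $p\ge1$ such that only finitely many elements of $\Gamma$ move both $o$ and $f^po$ by at most $E$. If $\Gamma$ is not virtually cyclic, then a loxodromic WPD element has infinitely many conjugates with pairwise disjoint pairs of fixed points in $\partial X$; see \cite[Proposition 6]{BF02} and \cite[Section 6.1]{DGO17}.

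We need the known fact that $E$ may be taken proportional to $d_X(o,f^po)$.

\begin{lemma}\label{lem:wpd}
Let $f$ be a loxodromic WPD element. For all large $m$, only finitely many $z\in\Gamma$ move both $o$ and $f^mo$ by at most $d_X(o,f^mo)/10$.
\end{lemma}

\begin{proof}
Let $\beta:[0,\ell]\to X$ be a geodesic from $o$ to $f^mo$. By the Morse lemma, $\beta$ lies within Hausdorff distance $B$ of $\{f^ko:0\le k\le m\}$, where $B$ is independent of $m$. Choose $\delta'>0$ such that geodesic quadrilaterals are $\delta'$-thin. Put $E=2B+\delta'$, and let $p$ be given by the WPD property for $2E$.

Choose $0\le j\le m$ with $d_X(f^jo,\beta(\ell/2))\le B$. For large $m$ we have $j+p\le m$, and both $f^jo$ and $f^{j+p}o$ lie within $B$ of $\beta([\ell/4,3\ell/4])$.

Let $z$ be as in the statement. Each point of $z\beta([\ell/4,3\ell/4])$ is at distance at least $3\ell/20$ from $[o,zo]$ and from $[f^mo,zf^mo]$. For large $m$ it therefore lies within $\delta'$ of $\beta$. Hence $zf^jo$ and $zf^{j+p}o$ lie within $E$ of $f^ko$ and $f^{k'}o$, for some $0\le k,k'\le m$.

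If $z$ and $z'$ give the same pair $(k,k')$, then $f^{-j}z'^{-1}zf^j$ moves $o$ and $f^po$ by at most $2E$. So each pair arises from finitely many $z$.
\end{proof}

\section{Slow Closed Geodesics}\label{sec:slow}

In this section $\Gamma$ is generated by a finite symmetric set $S$. We first isolate the metric part of the argument, and then apply it to linear groups.

\subsection{The main proposition}

\begin{definition}\label{def:visual}
A \textit{visual structure} on $\Gamma$ is a pair of functions $r:\Gamma\to[0,\infty)$ and $\theta:\Gamma\times\Gamma\to[0,\infty)$ such that:
\begin{enumerate}
\item $r(1)=0$, $r(g^{-1})=r(g)$ and $r(gu)\le r(g)+r(u)$;
\item $\theta$ is symmetric and satisfies the triangle inequality;
\item there are $a\in(0,1]$ and $b\ge0$ such that, for all $g,u\in\Gamma$,
\begin{equation}\label{eq:visual}
\theta(g,gu)\le e^{b+r(u)-ar(g)} .
\end{equation}
\end{enumerate}
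An element $h$ is \textit{$(L,\varepsilon)$-straight} if $r(h^k)\ge kL$ and $\theta(h^{-k},h^l)\ge\varepsilon$ for all $k,l\ge1$.
\end{definition}

One should think of $r(g)$ as the displacement of a basepoint, and of $\theta$ as the angle at that point. A straight element is one whose axis passes near the basepoint.

Fix a visual structure. Choose $M\ge1$ with $r(s)\le M$ for all $s\in S$, and put $A=e^{b+M}$. If $p<q$ and $x_p,\dots,x_q$ is a path in the Cayley graph, then \eqref{eq:visual} gives
\begin{equation}\label{eq:path}
\theta(x_p,x_q)\le A\sum_{t=p}^{q-1}e^{-ar(x_t)} .
\end{equation}

\begin{proposition}\label{prop:main}
For all $\varepsilon,K>0$ there is $L_0>0$ with the following property. If $L\ge L_0$ and $h$ is an $(L,\varepsilon)$-straight element with $|h|_\infty<KL$, then there are $u_0,u_1,u_2\in\Gamma$ with $r(u_j)\le L/100$ and
$$
|u_0^{-1}hu_1|\le4KL,\qquad|u_1^{-1}hu_2|\le4KL .
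$$
\end{proposition}

\begin{proof}
Put $R=aL/100$. Choose $L_0$ so that, for all $L\ge L_0$,
\begin{equation}\label{eq:L0}
e^{-aR}\le\tfrac12\quad\text{and}\quad20AKLe^{-aR}+2e^{b+R-aL}<\varepsilon .
\end{equation}
Choose $n\ge1$ with $N:=|h^n|\le KLn$, and note that $N\ge1$. Let $x_0,\dots,x_N$ be a geodesic in the Cayley graph from $1$ to $h^n$. Extend it to a bi-infinite path by setting $x_{t+N}=h^nx_t$.

Say that a time $t\in\Z$ \textit{visits} $k\in\Z$ if $r(h^{-k}x_t)\le R$. Since $2R<L$, each time visits at most one integer.

\medskip
\noindent\textit{Step 1: at least half of the integers $0,\dots,n-1$ are visited.}
For $x\in\Gamma$, set
$$
W(x)=\sum_{k\in\Z,\ r(h^{-k}x)>R}e^{-ar(h^{-k}x)} .
$$
Let $k_0$ minimize $r(h^{-k}x)$. Then $|k-k_0|L\le r(h^{k_0-k})\le2r(h^{-k}x)$, so $r(h^{-k}x)\ge|k-k_0|R$. Consequently
$$
W(x)\le e^{-aR}+2\sum_{j\ge1}e^{-ajR}\le5e^{-aR}.
$$

Let $\mathcal E$ be the set of unvisited integers in $\{0,\dots,n-1\}$. For $k\in\mathcal E$, the path $(h^{-k}x_t)_{-N\le t\le N}$ joins the negative power $h^{-n-k}$ to the positive power $h^{n-k}$. By straightness and \eqref{eq:path},
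$$
\varepsilon\le A\sum_{t=-N}^{N-1}e^{-ar(h^{-k}x_t)},
$$
and $r(h^{-k}x_t)>R$ in every term. Summing over $k\in\mathcal E$ and using \eqref{eq:L0}, we obtain
$$
\varepsilon\,\#\mathcal E\le A\sum_{t=-N}^{N-1}W(x_t)\le10AKLn\,e^{-aR}<\varepsilon n/2 .
$$

\medskip
\noindent\textit{Step 2: three distinct integers are visited during some time interval $J$ of length at most $4KL$.}
Let $q\ge n/2$ be the number of visited integers $k\in\{0,\dots,n-1\}$, and choose a time $t_k$ visiting each of them. For $m\in\Z$, the time $t_k+mN$ visits $k+mn$. These times visit pairwise distinct integers, so they are pairwise distinct.

List them in increasing order as $(s_j)_{j\in\Z}$. Then $s_{j+q}=s_j+N$, and so
$$
\sum_{j=1}^q(s_{j+2}-s_j)=2N .
$$
Hence some interval $J=[s_j,s_{j+2}]$ has length at most $2N/q\le4KL$.

\medskip
\noindent\textit{Step 3: the integers visited during $J$ form an interval of $\Z$.}
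Suppose that $k<m<l$, that $k$ and $l$ are visited during $J$, and that $m$ is not. Translate the subpath between the two visits by $h^{-m}$. We get a path with at most $4KL$ edges joining $h^{k-m}u$ and $h^{l-m}u'$, where $r(u),r(u')\le R$. All its vertices $y$ satisfy $r(y)>R$. Apply \eqref{eq:path} to this path and \eqref{eq:visual} at its two ends. This gives
$$
\varepsilon\le\theta(h^{k-m},h^{l-m})\le2e^{b+R-aL}+4AKLe^{-aR},
$$
which contradicts \eqref{eq:L0}.

\medskip
By Steps 2 and 3, three consecutive integers $k,k+1,k+2$ are visited at times $t'_0,t'_1,t'_2\in J$. Write $x_{t'_j}=h^{k+j}u_j$. Then $r(u_j)\le R\le L/100$, and $u_j^{-1}hu_{j+1}=x_{t'_j}^{-1}x_{t'_{j+1}}$ has word length at most $4KL$ for $j=0,1$.
\end{proof}

The elements $u_j$ could be very long in the word metric. However, they are much smaller than $h$ with respect to $r$, and this is enough for an induction.

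\begin{corollary}\label{cor:linear}
Let $(r,\theta)$ be a visual structure on $\Gamma$. Suppose that:
\begin{enumerate}
\item[(a)] there is $c>0$ such that $c|g|_\infty\le r(g)$ for all $g\in\Gamma$;
\item[(b)] there are $\varepsilon>0$ and a finite set $F\subset\Gamma$ such that, whenever $r(g)$ is large enough, $gf$ is $(r(g)/2,\varepsilon)$-straight for some $f\in F$;
\item[(c)] the set $\{g:r(g)\le L\}$ is finite for every $L$.
\end{enumerate}
Then there is $K_1>0$ such that $|g|\le K_1(r(g)+1)$ for all $g\in\Gamma$.
\end{corollary}

\begin{proof}
By (c), the number $\Delta(L)=\max\{|g|:r(g)\le L\}$ is finite for all $L\ge0$. Put $K=3/c$. Let $r(g)$ be large, and let $f$ be given by (b). By (a),
$$
|gf|_\infty\le\frac{r(g)+r(f)}{c}<K\,\frac{r(g)}2 .
$$
Proposition~\ref{prop:main} gives $g=u_0wu_1^{-1}f^{-1}$ with $|w|\le2Kr(g)$ and $r(u_0),r(u_1)\le r(g)/4$. So there is $L_1\ge4$ such that
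\begin{equation}\label{eq:recursion}
|g|\le(2K+1)r(g)+2\Delta(r(g)/4)\qquad\text{whenever }r(g)\ge L_1 .
\end{equation}

Let $K_1=\max\{\Delta(L_1),4K+2\}$. We claim that $\Delta(L)\le K_1L$ for all $L\ge1$. This is clear for $L\le L_1$. If $L>L_1$ and the claim holds for $L/4$, then \eqref{eq:recursion} gives
$$
\Delta(L)\le\max\bigl\{\Delta(L_1),\ (2K+1)L+K_1L/2\bigr\}\le K_1L .
$$
The claim follows by induction, and it implies the corollary.
\end{proof}

\subsection{Linear groups without slow sequences}\label{subsec:linear}
Throughout this subsection we make the following assumption, and we use the functions $\alpha$ and $r$ of \eqref{eq:r}.

\medskip
\noindent\textbf{No Slow Sequence (NSS) Assumption.}
The finitely generated group $\Gamma<\GL_d(\R)$ acts semisimply on $\R^d$, and there is $c\in(0,1]$ such that $(\lambda_1-\lambda_2)(g)\ge c|g|_\infty$ for all $g\in\Gamma$.

\medskip
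Let $F$ and $C_0$ be given by Lemma~\ref{lem:closing}, and let $M\ge1$ bound $r$ on $S$. Since $r(g^n)\le M|g^n|$, we have
\begin{equation}\label{eq:compare}
c|g|_\infty\le(\lambda_1-\lambda_2)(g)\le(\lambda_1-\lambda_d)(g)\le\min\{r(g),M|g|_\infty\}.
\end{equation}
In particular, condition (a) of Corollary~\ref{cor:linear} holds. Put
$$
a=c/M,\qquad b=4C_0,\qquad\theta(g,g')=d_{\mathbb P}(U(g),U(g')).
$$

\begin{lemma}\label{lem:regular}
We have $\alpha(g)\ge ar(g)-b$ for all $g\in\Gamma$. Moreover, $(r,\theta)$ is a visual structure which satisfies condition \textup{(b)}.
\end{lemma}

\begin{proof}
Let $h=gf$ be given by Lemma~\ref{lem:closing}(2). By \eqref{eq:compare},
$$
\alpha(g)\ge(\lambda_1-\lambda_2)(h)-2C_0\ge a(\lambda_1-\lambda_d)(h)-2C_0\ge ar(g)-4C_0 .
$$
Together with Lemma~\ref{lem:angle}, this gives \eqref{eq:visual}.

If $r(g)\ge4C_0$, then for $k\ge1$,
$$
r(h^k)\ge k(\lambda_1-\lambda_d)(h)\ge k(r(g)-2C_0)\ge kr(g)/2 .
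$$
In particular $\alpha(h^{\pm1})\ge ar(g)/2-b$. So Lemma~\ref{lem:powers} applies to $h$ when $r(g)$ is large, and $h$ is then $(r(g)/2,e^{-C_0}/4)$-straight.
\end{proof}

\begin{lemma}\label{lem:proper}
The set $\{g\in\Gamma:r(g)\le L\}$ is finite for every $L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closing}(1), it suffices to show that
$$
I=\{\tr(gf):g\in\Gamma,\ r(g)\le L,\ f\in F\}
$$
is finite. This set lies in the ring $\mathcal R$ generated by the entries of the matrices in $S$. If $I$ is infinite, then Lemma~\ref{lem:bg} gives an embedding $\iota$ of $\mathcal R$ into a local field $\mathbf k$ such that $\iota(I)$ is unbounded.

The embedding induces a homomorphism $\iota:\Gamma\to\GL_d(\mathbf k)$. Let $B\ge1$ bound the operator norms of the matrices in $\iota(S)$. For $x\in\Gamma$ we have $\|\iota(x)^n\|\le B^{|x^n|}$, so the spectral radius of $\iota(x)$ is at most $B^{|x|_\infty}$. Hence
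$$
|\iota(\tr x)|_{\mathbf k}\le dB^{|x|_\infty}.
$$
By \eqref{eq:compare}, the elements $gf$ in the definition of $I$ have bounded stable length. So $\iota(I)$ is bounded, a contradiction.
\end{proof}

\subsection{Completion of the proofs of Theorems~\ref{thm:weak} and~\ref{thm:strong}}
We saw in Section~\ref{sec:prelim} that Anosov representations have weak and strong gaps. It remains to prove the converse implications.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Suppose that $\rho$ has a weak $i$-gap. The representation $\wedge^i\rho$ is semisimple. Its first gaps in eigenvalues and in singular values equal the $i$-th gaps of $\rho$. Its kernel is finite, because the kernel of $\wedge^i$ on $\GL_d(\R)$ lies in $\{\pm1\}$. So we may assume that $i=1$.

Passing from $\Gamma$ to $\rho(\Gamma)$, with generating set $\rho(S)$, changes word lengths by a bounded amount. So we may assume that $\Gamma$ satisfies the NSS Assumption. By \eqref{eq:compare} and Lemmas~\ref{lem:regular} and~\ref{lem:proper}, Corollary~\ref{cor:linear} applies. Therefore
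$$
(\mu_1-\mu_2)(g)\ge ar(g)-b\ge\frac a{K_1}|g|-a-b
$$
for all $g\in\Gamma$, and the representation is Anosov.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $\rho$ has a strong $i$-gap. Then so does $\rho^{ss}$, which has the same eigenvalues. Every $g\in\ker\rho^{ss}$ satisfies $|g|_{\mathrm c}\le c'/c$, so $\ker\rho^{ss}$ is a finite union of conjugacy classes of $\Gamma$.

By residual finiteness, some normal subgroup of finite index avoids a representative of each non-trivial one of these classes. It then meets $\ker\rho^{ss}$ trivially, so $\ker\rho^{ss}$ is finite.

Theorem~\ref{thm:weak} shows that $\rho^{ss}$ is $P_i$-Anosov. Thus $\Gamma$ is hyperbolic by Theorem~\ref{thm:klp}, and $\rho$ is $P_i$-Anosov by Theorem~\ref{thm:kp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Stable length and conjugacy length do not increase under quotient maps. So in (1) the subgroup $\rho^{ss}(\Gamma)$ has a weak $i$-gap, and Theorem~\ref{thm:weak} applies to it. If $\ker\rho^{ss}$ is finite, then $\Gamma$ is hyperbolic and Theorem~\ref{thm:kp} applies to $\rho$. Conversely, let $\rho$ be Anosov. Then $\Gamma$ is hyperbolic, and the elements of $\ker\rho^{ss}$ have stable length zero. They form a torsion subgroup of a hyperbolic group, which is finite.

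In (2), the subgroup $\rho(\Gamma)$ has a strong $i$-gap, and it is residually finite by Malcev's theorem. So Theorem~\ref{thm:strong} applies to it. The last assertion then follows from the definition of an Anosov representation.
\end{proof}

\begin{remark}\label{rem:examples}
The hypotheses of Theorems~\ref{thm:weak} and~\ref{thm:strong} cannot be dropped; compare the discussion in \cite[Section 4]{KP22}.
\begin{enumerate}
\item Let $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\Gamma<\mathrm{SL}_3(\Z)$ consist of the matrices $g=\left(\begin{smallmatrix}T^k&v\\0&1\end{smallmatrix}\right)$ with $k\in\Z$ and $v\in\Z^2$. In this group a translation $v$ has word length $O(\log(2+\|v\|))$. The translation part of $g^n$ has norm at most $n\|T\|^{n|k|}\|v\|$, so $|g|_\infty=O(|k|)$ uniformly in $v$. Since $(\lambda_1-\lambda_2)(g)=|k|\log\|T\|$, this discrete group has a weak $1$-gap. It contains $\Z^2$, so it is not Anosov.
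\item Osin \cite{Osi10} constructed infinite finitely generated groups with two conjugacy classes. The trivial representation of such a group has a strong gap and is not Anosov.
\end{enumerate}
\end{remark}

\section{Actions with a WPD Element}\label{sec:wpd}

We now prove Theorem~\ref{thm:wpd}. The plan is again to verify the hypotheses of Corollary~\ref{cor:linear}. There are no traces in this setting, so we obtain condition (c) from a second application of Proposition~\ref{prop:main}.

Until Subsection~\ref{subsec:end}, assume that $\Gamma$ is finitely generated and not virtually cyclic, that it acts on $X$ with a loxodromic WPD element, and that $\tau(g)\ge c|g|_\infty$ for all $g$. Put
$$
r(g)=d_X(o,go),\qquad\theta(g,g')=d_a(go,g'o).
$$
Since $\langle go,guo\rangle_o\ge r(g)-r(u)$, it follows from \eqref{eq:visualX} that $(r,\theta)$ is a visual structure with $b=0$. Condition (a) holds because $\tau(g)\le r(g)$.

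\subsection{Producing straight elements}
Fix loxodromic WPD elements $f_1,f_2,f_3$ with pairwise disjoint pairs of fixed points.

\begin{lemma}\label{lem:straight}
There are $\varepsilon,D_1>0$ such that the following holds for all large $m$. If $r(g)\ge D_1$, then for some $j\in\{1,2,3\}$ the element $gf_j^m$ is $(L,\varepsilon)$-straight with $L=\max\{r(g),r(f_j^m)\}$. In particular, condition \textup{(b)} holds.
\end{lemma}

\begin{proof}
Choose $D$ such that $\langle f_j^mo,f_{j'}^mo\rangle_o\le D-\delta$ for all $j\ne j'$ and $m\in\Z$. Put $D_1=4D+8\delta+1$, and take $m$ so large that $r(f_j^m)\ge D_1$ for all $j$. By \eqref{eq:four}, each of the inequalities
$$
\langle g^{-1}o,f_j^mo\rangle_o\le D,\qquad\langle go,f_j^{-m}o\rangle_o\le D
$$
fails for at most one $j$. Choose $j$ for which both hold, and put $h=gf_j^m$.

Lemma~\ref{lem:chain} applies to the sequence $y_{2k}=h^ko$, $y_{2k+1}=h^kgo$. For $k,l\ge1$ it gives
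$$
r(h^k)\ge k\bigl(r(g)+r(f_j^m)-4D-8\delta\bigr)\ge kL
$$
and $\langle h^{-k}o,h^lo\rangle_o\le D+2\delta$. By \eqref{eq:visualX}, we may take $\varepsilon=\frac12e^{-a(D+2\delta)}$.
\end{proof}

\subsection{Properness of the action}

\begin{lemma}\label{lem:properX}
The set $\{g\in\Gamma:r(g)\le L\}$ is finite for every $L$.
\end{lemma}

\begin{proof}
Suppose that one of these sets is infinite. Multiplying it by a fixed high power of $f_1$, we obtain an infinite set $\Omega\subset\Gamma$ and a constant $D_2$ with $D_1\le r(g)\le D_2$ for all $g\in\Omega$.

Let $L_0$ be given by Proposition~\ref{prop:main} for $\varepsilon$ and $K=2/c$. Fix $m$ so large that Lemma~\ref{lem:straight} holds, that Lemma~\ref{lem:wpd} holds for each $f_j$, and that $r(f_j^m)\ge\max\{L_0,100D_2\}$ for each $j$. After passing to an infinite subset of $\Omega$, we may assume that Lemma~\ref{lem:straight} gives the same $j$ for all $g\in\Omega$. Put $\phi=f_j^m$ and $\ell=r(\phi)$. Let $Z$ be the finite set of elements which move both $o$ and $\phi o$ by at most $\ell/10$.

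For $g\in\Omega$, the element $g\phi$ is $(\ell,\varepsilon)$-straight and $|g\phi|_\infty\le(D_2+\ell)/c<K\ell$. So there are $u_0,u_1,u_2$, depending on $g$, such that $r(u_k)\le\ell/100$ and the elements
$$
w_0=u_0^{-1}g\phi u_1,\qquad w_1=u_1^{-1}g\phi u_2
$$
have word length at most $4K\ell$. Passing to an infinite subset again, we may assume that $w_0$ and $w_1$ do not depend on $g$.

Fix $g'\in\Omega$, with associated elements $u'_k$, and let $g\in\Omega$. For $k=0,1$, comparing the two expressions for $w_k$ shows that
$$
z_k:=g'^{-1}u'_ku_k^{-1}g=\phi\,u'_{k+1}u_{k+1}^{-1}\,\phi^{-1}.
$$
By the first expression, $z_k$ moves $o$ by at most $2D_2+\ell/50\le\ell/10$. By the second, it moves $\phi o$ by at most $\ell/50$. So $z_0,z_1\in Z$.

Finally, substituting $u'_1u_1^{-1}=\phi^{-1}z_0\phi$ into the definition of $z_1$ gives
$$
g=\phi^{-1}z_0^{-1}\phi\,g'z_1 .
$$
This leaves finitely many possibilities for $g$, a contradiction.
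\end{proof}

\subsection{Proofs of Theorem~\ref{thm:wpd} and Corollary~\ref{cor:mcg}}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:wpd}]
If $d_X(o,go)\ge c|g|-c'$ for all $g$, then passing to powers gives $\tau(g)\ge c|g|_\infty$.

Conversely, assume this inequality. If $\Gamma$ is virtually cyclic, then the loxodromic element generates a subgroup of finite index, and the orbit map is a quasi-isometric embedding. Otherwise, Lemmas~\ref{lem:straight} and~\ref{lem:properX} allow us to apply Corollary~\ref{cor:linear}. This gives $|g|\le K_1(d_X(o,go)+1)$ for all $g$, while the orbit map is Lipschitz by finite generation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mcg}]
The curve graph is hyperbolic, and its loxodromic mapping classes are exactly the pseudo-Anosov ones \cite{MM99}. They are WPD \cite{BF02}. By \cite{KL08,Ham05}, the group $\Gamma$ is convex cocompact if and only if its orbit map to the curve graph is a quasi-isometric embedding. This proves necessity, and Theorem~\ref{thm:wpd} proves sufficiency when $\Gamma$ contains a pseudo-Anosov element.

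If $\Gamma$ contains none, then the inequality forces $|g|_\infty=0$ for all $g$. Elements of infinite order in $\mathrm{Mod}(\Sigma)$ have positive stable length \cite{FLM01}, so $\Gamma$ is a torsion group. As $\mathrm{Mod}(\Sigma)$ is virtually torsion-free, $\Gamma$ is finite, and hence convex cocompact.
\end{proof}

\end{document}
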